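\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\title[Weakly asymmetric exclusion with arbitrary conductances]{Hydrodynamical behavior of weakly asymmetric exclusion with arbitrary conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the exclusion process on the discrete torus with $N$ points, with arbitrary conductances and asymmetry $\lambda$. We prove that its height function follows the logarithm of the solution of a linear equation. The error bound holds for every medium, volume and time, with universal constants. It determines the stationary current of any medium, as a principal eigenvalue, up to the optimal relative error $O(\lambda+N^{-1})$. It also gives the complete phase diagram for slow bonds of conductance $N^{-\beta}$ and asymmetry $N^{-a}$, for all $a>0$. The critical exponent is $\beta=\min\{a,1\}$. If $a\geq 1$, the critical limit is a parabolic equation with a Robin condition. If $a<1$, it is the inviscid Burgers equation with a flux limiter, which we compute exactly. When $N\lambda$ is bounded, we identify all the limits that arbitrary arrangements of slow bonds can produce.
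\end{abstract}
\maketitle

\section{Introduction}

A basic question about particle systems in inhomogeneous media is which features of the medium survive in the macroscopic equation, and how they enter its coefficients. For the one-dimensional exclusion process, the known answers are very different in the symmetric and in the asymmetric case.

In the symmetric case the answers are explicit. Conductances whose inverses obey a law of large numbers lead to the heat equation \cite{f}, and more singular ones lead to the operator $\frac{d}{dx}\frac{d}{dW}$ \cite{fjl,fl}. For finitely many bonds of conductance $N^{-\beta}$, Franco, Gon\c calves and Neumann \cite{fgn} found three regimes, with a transition at $\beta=1$.

At fixed asymmetry, a slow bond matters with no rescaling at all. Sepp\"al\"ainen \cite{s} obtained the hydrodynamic limit of the totally asymmetric process with a slow bond, in terms of the largest current that the bond can carry. Bahadoran \cite{b} extended this to attractive systems. Basu, Sidoravicius and Sly \cite{bss} showed that every slow bond lowers the maximal current of the totally asymmetric process. For random media, a limiting flux function exists \cite{bgrs}. None of these works provides a formula for the capacity of the bond or for the flux.

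Between the two cases lie the asymmetries $\lambda_N\to0$. Their hydrodynamics is well understood in a homogeneous medium \cite{g,dps,la}, also in contact with reservoirs \cite{x}. With inhomogeneous rates, fluctuations on the diffusive time scale were studied in \cite{fgs,ct,y}, and a weakly asymmetric process with one slow bond of order $N^{-1}$ appears in \cite{fn}.

Here we treat all weak asymmetries and all conductances together. A particle crosses the bond $\{x,x+1\}$ at rate $\xi_xe^{\lambda}$ to the right and at rate $\xi_xe^{-\lambda}$ to the left. Let $h_t$ be the height function, and let $z_t$ solve
\begin{equation}\label{lin}
\p_t z_t(x)=\xi_x\big\{z_t(x+1)+z_t(x-1)-2\cosh\lambda\; z_t(x)\big\},\qquad z_0=e^{-2\lambda h_0}.
\end{equation}
Our main result, Theorem \ref{t1}, bounds the distance between $h_t$ and $-\frac1{2\lambda}\log z_t$ with no assumption on $\xi$. For instance, suppose that $N\lambda\ge1$ and that the density stays away from $0$ and $1$. Then the distance is $O(\lambda N+\sqrt N)$ for as long as the predicted transport is $O(N)$ particles, however long that takes. As a first consequence, the relation between current and density in any medium is read from a product of $2\times2$ matrices, up to a relative error $O(\lambda+N^{-1})$.

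If $N\lambda_N\to E<\infty$, we obtain a viscous Burgers equation in which the current $j$ satisfies
\begin{equation}\label{ohm}
\p_t\rho+\p_y j=0,\qquad j\,dW=-d\rho+2E\rho(1-\rho)\,dy .
\end{equation}
The resistance $W$ may be singular and may be infinite on a closed set. This adds a driving field to the media of \cite{fjl,fl,fgn}.

If $N\lambda_N\to\infty$, we obtain the inviscid Burgers equation. Any cluster of slow bonds of width $o(N)$ limits the flux, and its capacity is a ground state energy. For a single bond of conductance $\alpha\lambda_N$ the capacity is
\begin{equation}\label{cap}
A(\alpha)=\frac{\alpha}{2}\Big(\sqrt{1+\alpha^2}-\alpha\Big),
\end{equation}
in units where the bulk flux is $\rho(1-\rho)$. Thus the critical conductance of a slow bond is of order $\max\{\lambda_N,N^{-1}\}$. This joins the threshold $N^{-1}$ of \cite{fgn} to the threshold of order one of \cite{s}.

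That $z_t=\bb E[e^{-2\lambda h_t}]$ is known. It is G\"artner's transform \cite{g}, which persists for inhomogeneous bonds \cite{sch,bcs} and was used in \cite{ct,y}. A mean-field version for disordered media appears in \cite{hs}. The difficulty is that, when $N\lambda\to\infty$, this exponential moment need not describe typical heights, and an arbitrary medium offers no heat kernel estimates. We follow the logarithm of the transform instead. As for directed polymers \cite{ch,csy}, it drifts at a rate given by the overlap of two replicas. The new step is a bounded two-replica functional, in the spirit of Tanaka's formula, which trades this overlap for a change of order $\lambda^2(\lambda+N^{-1})$ in the constant $\cosh\lambda$ of \eqref{lin}. The deterministic limits then use the methods of \cite{bs,e} and the treatment of flux limiters in \cite{im}.

The method needs one dimension, nearest-neighbor jumps and the same asymmetry on all bonds. At fixed asymmetry it gives two-sided bounds, and it does not give the exact capacity.

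The paper is organized in the following way. Section \ref{s2} contains the definitions and the statements. Section \ref{s3} reduces the hydrodynamic limits to a deterministic statement, for which Section \ref{s4} gives compactness. The main estimate is proved in Section \ref{s5}. Limit points are identified in Section \ref{s6}, and uniqueness is the subject of Section \ref{s7}.

\section{Notation and Results}\label{s2}

Let $\bb T_N=\bb Z/N\bb Z$, $N\geq2$, and $\bb T=\bb R/\bb Z$. Functions, sets and measures on these tori are extended periodically to $\bb Z$ and $\bb R$. We write $\Delta f(x)=f(x+1)+f(x-1)-2f(x)$. Fix conductances $\xi_x>0$, $x\in\bb T_N$, and an asymmetry $0<\lambda\le 1/25$. The process $\eta_t$ on $\{0,1\}^{\bb T_N}$ has generator
\[
\mc Lf(\eta)=\sum_{x\in\bb T_N}\xi_x\,e^{\lambda[\eta(x)-\eta(x+1)]}\big[f(\eta^{x,x+1})-f(\eta)\big],
\]
where $\eta^{x,x+1}$ is $\eta$ with the values at $x$ and $x+1$ exchanged. Time is not speeded up. Put
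\[
\varrho=\frac1N\sum_{x\in\bb T_N}\eta_0(x),\qquad \chi=\varrho(1-\varrho),\qquad \eps=\lambda+\frac1N .
\]

\subsection{The height function and its deterministic counterpart}
Let $h_t(0)$ be the net number of particles that cross $\{0,1\}$ to the right up to time $t$, and define $h_t$ on $\bb Z$ by $h_t(x)-h_t(x-1)=\frac12-\eta_t(x)$. Then $h_t(x)-h_0(x)$ is the net current through $\{x,x+1\}$. We also write $\mc L$ for the generator of $h_t$.

Let $z_t$ be the solution of \eqref{lin} in the $N$-dimensional space
\[
\mc Q=\{f:\bb Z\to\bb R\,:\, f(x+N)=\theta f(x)\},\qquad \theta=e^{-\lambda N(1-2\varrho)},
\]
and let $u_t=-\frac1{2\lambda}\log z_t$. Thus $u_0=h_0$ and $\p_tu_t(x)=F_x(u_t)$, where
\begin{equation}\label{scheme}
F_x(u)=\frac{\xi_x}{2\lambda}\Big\{2\cosh\lambda-e^{-2\lambda[u(x+1)-u(x)]}-e^{-2\lambda[u(x-1)-u(x)]}\Big\}.
\end{equation}

\begin{theorem}\label{t1}
Fix any conductances and any initial configuration with $\chi>0$. For $t\ge0$ and $x\in\bb Z$, let
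\[
K=\frac1\eps+\min\Big\{\eps\, t\max_{x'}\xi_{x'}\;,\;\frac{\eps}{\lambda}\Big(N+\frac{|u_t(x)-u_0(x)|}{\chi}\Big)\Big\}.
\]
Then
\[
0\le \bb E[h_t(x)]-u_t(x)\le100\,\lambda K,\qquad \bb E\,|h_t(x)-u_t(x)|\le 300\,\big(\sqrt K+\lambda K\big).
\]
\end{theorem}

In particular, if $\lambda_N\to0$ and $K=O(N)$, then $h_t(x)/N$ converges in law if and only if $u_t(x)/N$ converges, and the limits agree.

\begin{theorem}\label{t2}
Let $J$ be the stationary current through a bond at density $\varrho\in(0,1)$. Let $\Lambda$ be the smallest real root of
\[
\operatorname{Tr}\big(T_N\cdots T_1\big)=2\cosh\big(\lambda N(1-2\varrho)\big),\qquad
T_x=\begin{pmatrix}2\cosh\lambda-\Lambda/\xi_x&-1\\1&0\end{pmatrix}.
\]
Then, for any conductances,
\[
\frac{\Lambda}{2\lambda}\;\le\; J\;\le\;\Big(1+\frac{50\,\eps}{\chi}\Big)\frac{\Lambda}{2\lambda}.
\]
\end{theorem}

Both terms of $\eps=\lambda+N^{-1}$ are needed, see Remark \ref{sharp}.

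\subsection{The hydrodynamical equations}
Fix a measurable profile $\gamma:\bb T\to[0,1]$ with mass $m=\int\gamma\in(0,1)$, and let $U_0(y)=\int_0^y(\frac12-\gamma)$. We write the equations for the macroscopic height $U$. The density is $\rho=\frac12-\p_yU$ and the current is $j=\p_tU$.

A continuous $U:[0,\infty)\times\bb R\to\bb R$ is called \emph{admissible} if it is $\frac12$-Lipschitz in $y$ and, for some $C$,
\[
U(0,\cdot)=U_0,\qquad U(t,y+1)=U(t,y)+\tfrac12-m,\qquad |U(t,y)|\le C(1+t+|y|).
\]

A \emph{resistance} is a pair $(B,W)$, where $B\subset\bb T$ is closed and $W$ is a locally finite measure on $\bb T\setminus B$ which charges every nonempty open subset of $\bb T\setminus B$. Given conductances $\xi^N$, let
\[
W_N=\frac1N\sum_{x}\frac1{\xi^N_x}\,\delta_{x/N}.
\]
We write $W_N\to(B,W)$ if $W_N\to W$ vaguely on $\bb T\setminus B$ and the $W_N$-mass of every open arc that meets $B$ tends to infinity.

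\begin{definition}\label{d1}
Let $E\geq0$. An admissible $U$ is a weak solution of \eqref{ohm} with resistance $(B,W)$ if $U(t,\cdot)=U_0$ on $B$ for all $t$, and $v=(1-e^{-2EU})/(2E)$ satisfies
\begin{equation}\label{weak}
\int\varphi\,(v_t-v_0)\,dW=\int_0^t\!\!\int\Big\{(\varphi''-E^2\varphi)\,v_s+\frac E2\,\varphi\Big\}\,dy\,ds
\end{equation}
for all $t\ge0$ and $\varphi\in C^2_c(\bb R\setminus B)$. For $E=0$ we set $v=U$.
\end{definition}

Equation \eqref{weak} is the Cole--Hopf form of $\p_tU\,dW=\p_y^2U+2E\{\frac14-(\p_yU)^2\}\,dy$, which is \eqref{ohm}.

Next, fix $k\ge1$ distinct points $b_1,\dots,b_k\in\bb T$ and numbers $A_i\in[0,\frac14]$. Let $\sigma_i=(\frac14-A_i)^{1/2}$, and call \emph{defects} the points of $\bigcup_i(b_i+\bb Z)$. The following notion is taken from \cite{im}.

\begin{definition}\label{d2}
An admissible $U$ is a weak solution of the Burgers equation with capacities $A_1,\dots,A_k$ if:
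\begin{itemize}
\item[(i)] away from the defects, $U$ is a viscosity solution of
\begin{equation}\label{hj}
\p_tU+(\p_yU)^2=\tfrac14;
\end{equation}
\item[(ii)] if $b\in b_i+\bb Z$, $t_0>0$, $g\in C^1$, and the restriction of $U(t,y)-g(t)-\sigma_i|y-b|$ to $\{t\le t_0\}$ has a local maximum (resp.\ minimum) at $(t_0,b)$, then $g'(t_0)\le A_i$ (resp.\ $g'(t_0)\ge A_i$).
\end{itemize}
\end{definition}

We show in Section \ref{s7} that such a solution is given by a formula of the type found in \cite{s}:
\begin{equation}\label{var}
U(t,y)=\inf_\zeta\Big\{U_0(\zeta_0)+\int_0^t L(\zeta_s,\dot\zeta_s)\,ds\Big\}.
\end{equation}
The infimum runs over continuous piecewise linear paths with $\zeta_t=y$. The cost is $L(y,c)=A_i$ for $y\in b_i+\bb Z$, and $L(y,c)=(1+c^2)/4$ elsewhere. So the current through $b_i$ never exceeds $A_i$. The defect has no effect if $A_i=\frac14$, and nothing crosses it if $A_i=0$.

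Let $\mu_N$ be initial measures associated to $\gamma$. This means that $N^{-1}\sum_{x\in\bb T_N}\eta(x)\delta_{x/N}$ converges weakly to $\gamma(y)\,dy$, in $\mu_N$-probability. We say that \emph{the hydrodynamic limit on the time scale $\Theta_N$ is $U$} if, for all such $\mu_N$ and all $(t,y)$,
\[
N^{-1}h_{\Theta_Nt}(\lfloor Ny\rfloor)\longrightarrow U(t,y)\qquad\text{in probability}.
\]
This gives the convergence of the currents, and that of the empirical measure to $\rho(t,y)\,dy$.

\begin{theorem}\label{t3}
Suppose that $N\lambda_N\to E\in[0,\infty)$ and that $W_N\to(B,W)$ for a resistance $(B,W)$. If $E=0$, suppose also that $\xi^N\le1$. Then the hydrodynamic limit on the time scale $N^2$ is the unique weak solution in the sense of Definition \ref{d1}.
\end{theorem}

By a diagonal argument over rational arcs, every sequence $\xi^N\le1$ has a subsequence along which $W_N$ converges to a resistance. So Theorem \ref{t3} describes all the limits that slow bonds can produce in this regime. For $E>0$ it also covers $1/\xi^N_x=N\,W((\frac xN,\frac{x+1}N])$ with any finite $W$ of full support, such as a stable subordinator.

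For the inviscid regime, suppose that $\xi^N\le 1$, and that $\xi^N_x=1$ except within distance $o(N)$ of the points $Nb_i$. Let $\xi^{N,i}$ be the conductances on $\bb Z$ obtained by keeping one copy of the $i$-th cluster and setting all others equal to $1$. Define
\begin{equation}\label{ground}
\Lambda_{N,i}=\inf_{f\in\ell^2(\bb Z)\setminus\{0\}}\frac{\sum_x\big\{[f(x+1)-f(x)]^2+2(\cosh\lambda_N-1)f(x)^2\big\}}{\sum_x f(x)^2/\xi^{N,i}_x}.
\end{equation}

\begin{theorem}\label{t4}
In this setting, suppose that $\lambda_N\to0$, $N\lambda_N\to\infty$ and $\Lambda_{N,i}/(4\lambda_N^2)\to A_i$ for each $i$. Then the hydrodynamic limit on the time scale $N/(2\lambda_N)$ is the unique weak solution \eqref{var} in the sense of Definition \ref{d2}.
\end{theorem}

\begin{theorem}\label{t5}
Fix $a>0$, $\alpha>0$ and $\beta\ge0$. Let $\lambda_N=N^{-a}$. Let the bond containing each $b_i$ have conductance $\min\{1,\alpha N^{-\beta}\}$, and let all other bonds have conductance $1$.

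For $a\ge1$, the hydrodynamic limit is that of Theorem \ref{t3}, with $E=1$ if $a=1$ and $E=0$ if $a>1$, where:
\begin{itemize}
\item if $\beta<1$, then $B=\varnothing$ and $W=dy$;
\item if $\beta=1$, then $B=\varnothing$ and $W=dy+\alpha^{-1}\sum_i\delta_{b_i}$;
\item if $\beta>1$, then $B=\{b_1,\dots,b_k\}$ and $W=dy$.
\end{itemize}
For $a<1$, it is that of Theorem \ref{t4}, where:
\begin{itemize}
\item if $\beta<a$, then $A_i=\frac14$;
\item if $\beta=a$, then $A_i=A(\alpha)$, as in \eqref{cap};
\item if $\beta>a$, then $A_i=0$.
\end{itemize}
\end{theorem}

At an atom of mass $\alpha^{-1}$, equation \eqref{ohm} is the Robin condition $j=\alpha\{\rho(b_i^-)-\rho(b_i^+)\}$. For $a>1$ we recover the three regimes of \cite{fgn}.

\section{Scaling Limit}\label{s3}

For $\delta\in\bb R$, define an operator on $\mc Q$ by
\[
\bb A_\delta f(x)=\xi_x\big\{f(x+1)+f(x-1)-(2\cosh\lambda+\delta)f(x)\big\}.
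\]
Let $Z=e^{-2\lambda h}$, which belongs to $\mc Q$. We recall G\"artner's identity.

\begin{lemma}\label{gartner}
We have $\mc LZ(x)=\bb A_0Z(x)$. Hence $z_t=\bb E[Z_t]$ and $|u_t(x+1)-u_t(x)|\le\frac12$.
\end{lemma}

\begin{proof}
If $(\eta(x),\eta(x+1))=(1,0)$, then $Z(x\pm1)=e^{-\lambda}Z(x)$, and $Z(x)$ is multiplied by $e^{-2\lambda}$ at rate $\xi_xe^\lambda$. Both sides equal $-2\xi_x\sinh\lambda\,Z(x)$. For $(0,1)$, both sides equal $2\xi_x\sinh\lambda\,Z(x)$. In the other two cases both vanish. The last claim follows by taking expectations in $Z_t(x\pm1)\le e^{\lambda}Z_t(x)$.
\end{proof}

We use two properties of \eqref{scheme}. It is \emph{monotone}: if $u-u'$ has a local maximum at $x$, then $F_x(u)\le F_x(u')$. Moreover, if the increments $\nabla^\pm u(x)=u(x\pm1)-u(x)$ are bounded, Taylor's formula gives
\begin{equation}\label{taylor}
F_x(u)=\xi_x\Big\{\Delta u(x)+\lambda\big[\tfrac12-(\nabla^+u(x))^2-(\nabla^-u(x))^2\big]+O(\lambda^2)\Big\}.
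\end{equation}

Let $\Theta_N$ be the time scale of Theorem \ref{t3} or \ref{t4}. Put $U^N(t,y)=N^{-1}u_{\Theta_Nt}(Ny)$, interpolated linearly in $y$.

\begin{proposition}\label{det}
Assume the hypotheses of Theorem \ref{t3} or \ref{t4}. Take deterministic initial configurations with $U^N(0,\cdot)\to U_0$ uniformly on $[0,1]$. Then $U^N$ converges locally uniformly to the unique weak solution of the corresponding equation.
\end{proposition}

The proposition follows from compactness (Section \ref{s4}), the identification of limit points (Section \ref{s6}) and uniqueness (Section \ref{s7}).

\begin{proof}[Proof of Theorems \ref{t3} and \ref{t4}]
Start from configurations as in Proposition \ref{det}, and apply Theorem \ref{t1} at time $\Theta_Nt$. Note that $1/\eps\le N$. If $\xi^N\le1$, then $K=O(N)$ because $\eps\Theta_N=O(N)$. Otherwise $E>0$. Then $\eps/\lambda$ and $1/\chi$ are bounded, and $K=O(N)$ because $U^N$ is locally bounded. In both cases
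\[
\bb E\,\big|N^{-1}h_{\Theta_Nt}(\lfloor Ny\rfloor)-U^N(t,y)\big|=O(\lambda_N+N^{-1/2}),
\]
which proves the result for these initial data.

Under $\mu_N$, the rescaled initial heights are uniformly Lipschitz and converge to $U_0$ in probability. So there are $c_N\to0$ such that they are within $c_N$ of $U_0$ on $[0,1]$, with probability tending to one. Condition on $\eta_0$ and apply the previous case to the worst such configuration for each $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
For $a\ge1$, each slow bond contributes mass $\max\{N^{-1},\alpha^{-1}N^{\beta-1}\}$ to $W_N$, and Theorem \ref{t3} applies. For $a<1$, combine Theorem \ref{t4} with Proposition \ref{single}.
\end{proof}

\section{Tightness}\label{s4}

\begin{proposition}\label{tight}
In the setting of Proposition \ref{det}, the sequence $U^N$ is relatively compact for locally uniform convergence, and its limit points are admissible. In the case of Theorem \ref{t3}, they satisfy $U(t,\cdot)=U_0$ on $B$.
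\end{proposition}

\begin{proof}
By Lemma \ref{gartner}, $U^N$ is $\frac12$-Lipschitz in space. Fix $y$ and $c>0$. Take a smooth $\varphi\geq0$ supported in $(y-c,y+c)$, with $\varphi(y)>0$. By \eqref{taylor} and a summation by parts,
\[
\Big|\frac d{dt}\int\varphi\,U^N(t,\cdot)\,dW_N\Big|=\frac{\Theta_N}{N^2}\Big|\sum_x\varphi(\tfrac xN)\{\Delta u_{\Theta_Nt}(x)+O(\lambda_N)\}\Big|\le C_\varphi\frac{\Theta_N}{N^2}(1+N\lambda_N).
\]
The right side is bounded in both regimes. Since $U^N(t,\cdot)-U^N(s,\cdot)$ is $1$-Lipschitz,
\[
|U^N(t,y)-U^N(s,y)|\le c+\frac{C'_\varphi\,|t-s|}{\int\varphi\,dW_N}.
\]
The denominator stays away from zero. As the left side is periodic in $y$, this gives equicontinuity and the linear growth bound, and the Arzel\`a--Ascoli theorem applies. If $y\in B$, the denominator tends to infinity for every $c$, which gives the last claim.
\end{proof}

\section{Replacement Lemma and Overlap Estimate}\label{s5}

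In this section $N$, $\xi$, $\lambda$ and $\eta_0$ are fixed. Let $z^\delta_t=e^{t\bb A_\delta}Z_0$ and $u^\delta_t=-\frac1{2\lambda}\log z_t^\delta$, so that $u^0=u$. We show that the mean height lies between two of these functions.

\begin{lemma}[Replacement Lemma]\label{replace}
For $\delta=200\lambda^2\eps$, all $t\ge0$ and all $x\in\bb Z$,
\[
u_t(x)\le\bb E[h_t(x)]\le u^\delta_t(x)+\frac{5\lambda}{2\eps}.
\]
\end{lemma}

We first deduce Theorems \ref{t1} and \ref{t2} from this lemma, and then prove it.

\subsection{Consequences of the Replacement Lemma}

\begin{lemma}\label{convex}
For $\delta=200\lambda^2\eps$,
\[
u^\delta_t(x)-u_t(x)\le\min\Big\{100\,\lambda\eps t\max_{x'}\xi_{x'}\;,\;50\,\eps\Big(N+\frac{u_t(x)-u_0(x)}{\chi}\Big)\Big\}.
\]
\end{lemma}

\begin{proof}
Let $X$ be the walk on $\bb Z$ that jumps from $x$ to each neighbor at rate $\xi_x$. For every real $\delta'$, the Feynman--Kac formula gives
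\[
z_t^{\delta'}(x)=E_x\Big[\exp\Big\{-(2\cosh\lambda-2+\delta')\int_0^t\xi_{X_s}\,ds\Big\}\,Z_0(X_t)\Big].
\]
The first bound follows at once. By H\"older's inequality, $\delta'\mapsto u^{\delta'}_t(x)$ is concave, and it is clearly nondecreasing. Let
\[
\delta_0=2\cosh\lambda-2\cosh(\lambda(1-2\varrho))=4\sinh(\lambda\varrho)\sinh(\lambda(1-\varrho))\ge4\lambda^2\chi .
\]
The function $f(x')=e^{-\lambda(1-2\varrho)(x'-x)}$ satisfies $\bb A_{-\delta_0}f=0$. The sum of $\eta_0-\varrho$ over any interval is at most $N\chi$ in absolute value. Hence $Z_0\le e^{2\lambda N\chi}Z_0(x)f$, and therefore $u_t^{-\delta_0}(x)\ge u_0(x)-N\chi$. By concavity,
\[
u_t^\delta(x)-u_t(x)\le\frac\delta{\delta_0}\big\{u_t(x)-u_t^{-\delta_0}(x)\big\}\le\frac{50\,\eps}{\chi}\big\{u_t(x)-u_0(x)+N\chi\big\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The bound on the mean follows from Lemmas \ref{replace} and \ref{convex}. Let $Y=2\lambda\{h_t(x)-u_t(x)\}$. By Lemma \ref{gartner}, $\bb E[e^{-Y}]=1$. Since $e^{-c}-1+c\ge\frac13\min\{c^2,|c|\}$ for all real $c$,
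\[
\bb E\min\{Y^2,|Y|\}\le3\,\bb E[Y]\le600\lambda^2K.
\]
Splitting according to whether $|Y|\le1$, we get $\bb E|Y|\le(600\lambda^2K)^{1/2}+600\lambda^2K$. Divide by $2\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
A number $\Lambda$ is an eigenvalue of $-\bb A_0$ on $\mc Q$ if and only if $\theta$ is an eigenvalue of $T_N\cdots T_1$. This matrix has determinant one, so the condition says that its trace is $\theta+\theta^{-1}$. By the Perron--Frobenius theorem, the smallest real root $\Lambda$ exists and has a positive eigenfunction. As $Z_0$ lies between two positive multiples of it, $u_t(x)/t\to\Lambda/(2\lambda)$. By irreducibility, $\bb E[h_t(x)]/t\to J$. Now divide Lemma \ref{replace} and the second bound of Lemma \ref{convex} by $t$, and let $t\to\infty$.
\end{proof}

\subsection{Overlap Estimate}

Fix $t>0$, $x_0\in\bb Z$ and $\delta\geq0$. Let $\mc Q'$ be the space of functions with $p(x+N)=\theta^{-1}p(x)$. It is dual to $\mc Q$ under $\langle p,f\rangle=\sum_{x\in\bb T_N}p(x)f(x)$, and the adjoint of $\bb A_\delta$ is
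\[
\bb A_\delta^*p(x)=\xi_{x+1}p(x+1)+\xi_{x-1}p(x-1)-(2\cosh\lambda+\delta)\,\xi_xp(x).
\]
Let $p_t\in\mc Q'$ equal $1$ at $x_0$ and vanish outside $x_0+N\bb Z$. For $0\le s\le t$ let $p_s=e^{(t-s)\bb A_\delta^*}p_t$, which is nonnegative and nonzero. Define the following functions of $(s,h)$, where all sums run over $\bb T_N$:
\[
w(x)=p_s(x)Z(x),\qquad M=\sum_xw(x),\qquad \pi(x)=\frac{w(x)}M,
\]
\[
R=\sum_x\xi_x\pi(x),\qquad I=\sum_x\xi_x\pi(x)^2 .
\]
Thus $\pi$ is a probability on $\bb T_N$ and $I$ is its weighted overlap. Along the process,
\begin{equation}\label{ends}
M(0,h_0)=z^\delta_t(x_0),\qquad M(t,h_t)=Z_t(x_0).
\end{equation}

Let $\ell=\lfloor\min\{N/2,1/\lambda\}\rfloor$. Then
\begin{equation}\label{ell}
\lambda\ell\le1,\qquad \frac1{4\eps}\le\ell\le\frac2\eps .
\end{equation}
With $|x|$ the distance to $0$ in $\bb T_N$, let $\Gamma(x)=(\ell-|x|)_+^2/(2\ell)$. One checks directly that
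\begin{equation}\label{kernel}
0\le\Gamma\le\frac\ell2,\qquad|\nabla^\pm\Gamma|\le1,\qquad\Delta\Gamma(x)\le\frac1\ell-2\cdot\mathbf 1_{\{x=0\}}.
\end{equation}
The two-replica functional is
\[
\Phi=\sum_{x,x'}\Gamma(x-x')\,\pi(x)\,\pi(x')\in[0,\ell/2].
\]

\begin{lemma}\label{overlap}
Let $\mc G=\p_s+\mc L$. For all $(s,h)$,
\[
\mc G\log M\ge\delta R-10\lambda^2I,\qquad \mc G\Phi\ge2I-\Big(\delta\ell+\frac8\ell\Big)R .
\]
\end{lemma}

\begin{proof}
For a smooth function $H$ of the vector $w$,
\begin{equation}\label{ito}
\mc GH(w)=\nabla H(w)\cdot\mc Gw+\sum_{w\to w'}(\text{rate})\,\big\{H(w')-H(w)-\nabla H(w)\cdot(w'-w)\big\},
\end{equation}
where the sum runs over the possible jumps. We estimate the two terms for $H=\log M$ and $H=\Phi$.

\emph{First order terms.} Write $q(x)=\xi_xp_s(x)$. By Lemma \ref{gartner} and the definition of $p_s$,
\[
\mc Gw(x)=\delta\,q(x)Z(x)+\sum_\pm\big\{q(x)Z(x\pm1)-q(x\pm1)Z(x)\big\}.
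\]
Hence, for any $f:\bb T_N\to\bb R$, a shift of the summation index gives
\begin{equation}\label{drift}
\frac1M\sum_xf(x)\,\mc Gw(x)=\sum_x\xi_x\pi(x)\Big\{\delta f(x)-\sum_\pm\frac{Z(x\pm1)}{Z(x)}\,\nabla^\pm f(x)\Big\}.
\end{equation}
The choice $f=1$ shows that the first order term of $\log M$ is $\delta R$.

For $\Phi$ we have $\p\Phi/\p w(x)=2f(x)/M$, where from now on $f=\Gamma*\pi-\Phi$. By \eqref{kernel},
\[
|f|\le\ell/2,\qquad |\nabla^\pm f|\le1,\qquad \Delta f(x)\le\ell^{-1}-2\pi(x).
\]
Since $|Z(x\pm1)/Z(x)-1|\le\frac32\lambda$ and $\lambda\le1/\ell$,
\[
\sum_\pm\frac{Z(x\pm1)}{Z(x)}\,\nabla^\pm f(x)\le\Delta f(x)+3\lambda\le\frac4\ell-2\pi(x).
\]
By \eqref{drift}, the first order term of $\Phi$ is at least $4I-(\delta\ell+8/\ell)R$.

\emph{Remainders.} At most one jump across $\{x,x+1\}$ is possible, and its rate is at most $\xi_xe^\lambda$. It multiplies $w(x)$ by $e^{\pm2\lambda}$ and leaves the other coordinates unchanged. Put $c_x=(e^{\pm2\lambda}-1)\pi(x)$. Then $|c_x|\le3\lambda\pi(x)\le\frac18$, and
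\begin{equation}\label{qv}
\sum_{\text{jumps}}(\text{rate})\,c_x^2\le9e^\lambda\lambda^2I\le10\lambda^2I .
\end{equation}
The jump multiplies $M$ by $1+c_x$. The remainder for $\log M$ is $\log(1+c_x)-c_x\ge-c_x^2$, and \eqref{qv} gives the first claim.

The same jump replaces $\pi$ by $\pi+\tau(\mathbf 1_{\{x\}}-\pi)$, with $\tau=c_x/(1+c_x)$. So $\Phi$ changes by
\[
2\tau f(x)+\tau^2\big\{\Gamma(0)-2(\Gamma*\pi)(x)+\Phi\big\},
\]
while the linear term in \eqref{ito} is $2c_xf(x)$. In absolute value, the remainder is at most $\ell|\tau-c_x|+\ell\tau^2\le3\ell c_x^2$. By \eqref{qv}, the remainders add up to at most $30\lambda^2\ell I\le30\lambda I\le2I$. This gives the second claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{replace}]
The lower bound is Jensen's inequality applied to $z_t=\bb E[Z_t]$. For the upper bound, take $\delta=200\lambda^2\eps$. In the following combination the overlap cancels, and Lemma \ref{overlap} and \eqref{ell} give
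\[
\mc G\big(\log M+5\lambda^2\Phi\big)\ge\Big\{\delta\,(1-5\lambda^2\ell)-\frac{40\lambda^2}\ell\Big\}R\ge\Big\{\frac45\,\delta-160\lambda^2\eps\Big\}R=0 .
\]
For fixed $N$ and $\xi$, the rates are bounded, and so are the jumps and the $s$-derivative of $\log M+5\lambda^2\Phi$. By Dynkin's formula, this function is a submartingale along the process. From \eqref{ends} and $0\le\Phi\le\ell/2\le1/\eps$ we obtain
\[
\bb E[\log Z_t(x_0)]\ge\log z_t^\delta(x_0)-5\lambda^2/\eps .
\]
Dividing by $-2\lambda$ ends the proof.
\end{proof}

\begin{remark}\label{sharp}
The order of the error in Theorem \ref{t2} is optimal. If $\xi\equiv1$, the stationary measure is uniform, so $J=2\chi\sinh\lambda\cdot N/(N-1)$, while $\Lambda=\delta_0$. Thus $2\lambda J/\Lambda\to N/(N-1)$ as $\lambda\to0$.

Now let $\varrho=\frac12$, let $\xi_0=r<1$, and let all other conductances be $1$. The positive eigenfunction is $\cosh(\kappa(x-N/2))$ for $0\le x\le N$, where $\kappa\in(0,\lambda)$ and
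\[
\Lambda=2\cosh\lambda-2\cosh\kappa,\qquad(1-r)\Lambda=2r\sinh\kappa\,\tanh(\kappa N/2).
\]
Let $r\to0$ and then $N\to\infty$. Then $\Lambda/r\to2\sinh\lambda$. As $r\to0$, the stationary measure tends to the reversible measure of the closed segment. Under the latter, site $0$ is occupied and site $1$ is empty with probability tending to one as $N\to\infty$. So $J/r\to e^\lambda$, and $2\lambda J/\Lambda\to\lambda e^\lambda/\sinh\lambda=1+\lambda+O(\lambda^2)$.
\end{remark}

\section{Characterization of Limit Points}\label{s6}

Let $U$ be a limit point of $U^N$. We keep the index $N$ for the subsequence.

\subsection{Characterization of Limit Points for $N\lambda_N\to E$}
Let $E_N=N\lambda_N$ and $v^N=(1-e^{-2E_NU^N})/(2E_N)$. Then $v^N\to v$ locally uniformly. Write $\Delta_N$ for $N^2$ times the second difference with step $1/N$. At the points $x/N$, equation \eqref{lin} reads
\[
\frac1{\xi_x^N}\,\p_tv^N=\Delta_Nv^N-2N^2(\cosh\lambda_N-1)\,v^N+\frac{N(\cosh\lambda_N-1)}{\lambda_N}.
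\]
Here $2N^2(\cosh\lambda_N-1)\to E^2$, and the last term tends to $E/2$. Multiply by $N^{-1}\varphi(x/N)$, with $\varphi\in C_c^2(\bb R\setminus B)$. Sum over $x$, move $\Delta_N$ onto $\varphi$ and integrate in time. Since $W_N\to W$ vaguely off $B$, the limit is \eqref{weak}. Together with Proposition \ref{tight}, this shows that $U$ is a weak solution in the sense of Definition \ref{d1}.

\subsection{Characterization of Limit Points for $N\lambda_N\to\infty$}
We treat maxima; for minima all the inequalities are reversed. Note that $\p_tU^N(t,x/N)=F_x(u_{\Theta_Nt})/(2\lambda_N)$.

Let $\varphi$ be smooth, and let $U-\varphi$ have a strict local maximum at $(t_0,y_0)$, where $t_0>0$ and $y_0$ is not a defect. Then $U^N-\varphi$, restricted to lattice points in space, has local maxima $(t_N,x_N/N)\to(t_0,y_0)$. For large $N$ we have $\xi^N_{x_N}=1$. By monotonicity and \eqref{taylor},
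\[
\p_t\varphi(t_N,\tfrac{x_N}N)\le\frac{F_{x_N}\big(N\varphi(t_N,\cdot/N)\big)}{2\lambda_N}=\frac14-\big(\p_y\varphi(t_N,\tfrac{x_N}N)\big)^2+O\Big(\frac1{N\lambda_N}+\lambda_N\Big).
\]
Letting $N\to\infty$ gives item (i) of Definition \ref{d2}.

For item (ii), suppose that $U-g(t)-\sigma_i|y-b|$ has a local maximum at $(t_0,b)$ in $\{t\le t_0\}$. Let $\omega_N$ be the function of Proposition \ref{gs} for the cluster at $b$, and put
\[
\phi_N(x)=\omega_N(x)+N(x/N-b)^2 .
\]
For a small fixed $c>0$, maximize
\[
U^N(t,x/N)-g(t)-(t-t_0)^2-N^{-1}\phi_N(x)
\]
over $t\in[t_0-c,t_0]$ and integers $x$ with $|x/N-b|\le c$. The quadratic terms make the limiting maximum strict, so the maximizers $(t_N,x_N/N)$ converge to $(t_0,b)$. At a maximizer the time derivative is nonnegative. Monotonicity then gives
\[
g'(t_N)+2(t_N-t_0)\le\frac{F_{x_N}(\phi_N)}{2\lambda_N}.
\]
Apply \eqref{taylor} to $\phi_N$ and to $\omega_N$, and subtract. As $\xi^N\le1$,
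\[
\frac{F_{x_N}(\phi_N)}{2\lambda_N}=\frac{F_{x_N}(\omega_N)}{2\lambda_N}+O\Big(\frac1{N\lambda_N}+\Big|\frac{x_N}N-b\Big|+\lambda_N\Big)=\frac{\Lambda_{N,i}}{4\lambda_N^2}+o(1).
\]
Hence $g'(t_0)\le A_i$.

\section{Uniqueness of Weak Solutions}\label{s7}

\subsection{Uniqueness for Definition \ref{d1}}
Let $D$ be the difference of the functions $v$ of two solutions, and let $c=E(1-2m)$. Then $D(t,y+1)=e^{-c}D(t,y)$, and $D$ grows at most exponentially in $t$. For large $s$, the function $\hat D(y)=\int_0^\infty e^{-st}D(t,y)\,dt$ is continuous, vanishes on $B$, and satisfies
\begin{equation}\label{laplace}
\int(\varphi''-E^2\varphi)\,\hat D\,dy=s\int\varphi\,\hat D\,dW,\qquad\varphi\in C^2_c(\bb R\setminus B).
\end{equation}
In particular $\hat D$ is convex on each component of $\{\hat D>0\}$, and concave on each component of $\{\hat D<0\}$. If $\hat D$ has a zero, then it has one in every period. These components are then bounded and $\hat D$ vanishes at their ends, so $\hat D\equiv0$.

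Otherwise $B=\varnothing$, and we may assume $\hat D>0$. Take $\varphi=e^{cy}\varphi_0$ in \eqref{laplace}, where $\varphi_0\in C_c^2(\bb R)$ and $\sum_{n\in\bb Z}\varphi_0(\cdot+n)=1$. Since $e^{cy}\hat D$ is periodic,
\[
0\ge(c^2-E^2)\int_{\bb T}e^{cy}\hat D\,dy=s\int_{\bb T}e^{cy}\hat D\,dW>0,
\]
a contradiction. So $\hat D\equiv0$ for all large $s$, and $D\equiv0$.

\subsection{Uniqueness for Definition \ref{d2}}
Let $U$ be a weak solution, and let $V$ be the right side of \eqref{var}. For $s<t$ put
\[
d(s,y';t,y)=\frac{t-s}4+\frac{(y-y')^2}{4(t-s)}.
\]
We use the classical Hopf--Lax formula in a strip, see \cite{l}. Let $S$ be a bounded open interval, and let $U$ be a viscosity solution of \eqref{hj} in $(s_0,\infty)\times S$, continuous up to the boundary. Then, for $t>s_0$ and $y\in S$,
\begin{equation}\label{lax}
U(t,y)=\min\big\{U(s,y')+d(s,y';t,y)\big\},
\end{equation}
where the minimum is over the $(s,y')\in[s_0,t)\times\bar S$ with $s=s_0$ or $y'\in\p S$. We apply it between consecutive defects.

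\emph{Proof that $U\le V$.} By \eqref{lax} and continuity, and after cutting a segment at the defects it crosses,
\begin{equation}\label{sub1}
U(t,y)\le U(s,y')+d(s,y';t,y)\qquad\text{for all } s<t\text{ and all }y,y'.
\end{equation}
It remains to show that, for $b\in b_i+\bb Z$,
\begin{equation}\label{sub2}
U(t,b)\le U(s,b)+A_i(t-s)\qquad\text{for all }s<t.
\end{equation}
If $\sigma_i=0$, this is contained in \eqref{sub1}. Suppose that $\sigma_i>0$ and that \eqref{sub2} fails. Then, for some $A'>A_i$, the function $t'\mapsto U(t',b)-A't'$ attains its maximum over $[s,t]$ at a point $t_0>s$. Let $g(t')=U(t_0,b)+A'(t'-t_0)$. For $(t',y)$ near $(t_0,b)$ with $t'\le t_0$, put $\tau=|y-b|/(2\sigma_i)$. By \eqref{sub1} and $\frac14=A_i+\sigma_i^2$,
\[
U(t',y)\le g(t'-\tau)+\big(\tfrac14+\sigma_i^2\big)\tau=g(t')+(A_i-A')\tau+\sigma_i|y-b|\le g(t')+\sigma_i|y-b| .
\]
Item (ii) of Definition \ref{d2} gives $A'\le A_i$, a contradiction. Adding \eqref{sub1} and \eqref{sub2} along a piecewise linear path yields $U\le V$.

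\emph{Proof that $U\ge V$.} By concatenation of paths, $V$ also satisfies \eqref{sub1} and \eqref{sub2}. It is upper semicontinuous, as one sees by modifying a short final piece of a nearly optimal path. The difference $U-V$ is periodic in space and vanishes at $t=0$.

Suppose that $U<V$ somewhere in $[0,T]\times\bb R$. For small $c>0$, the function $U-V+ct$ then attains a negative minimum over this set, at a point $(t_0,y_0)$ with $t_0>0$. There is no $(s,y')$ with $s<t_0$ such that
\begin{equation}\label{no}
U(t_0,y_0)=U(s,y')+d(s,y';t_0,y_0).
\end{equation}
Indeed, \eqref{sub1} for $V$ would give a strictly smaller value of $U-V+ct$ at $(s,y')$. By \eqref{lax}, $y_0$ must be a defect $b\in b_i+\bb Z$. Minimality and \eqref{sub2} for $V$ give
\[
U(s,b)\ge g(s):=U(t_0,b)-(A_i-c)(t_0-s),\qquad 0\le s\le t_0 .
\]

For $(t,y)$ close to $(t_0,b)$ with $y\ne b$, the minimum in \eqref{lax} with $s_0=0$ is attained at $y'=b$. If not, along a sequence $(t,y)\to(t_0,b)$ there are minimizers at time $0$ or on a neighboring defect. Their cost $d$ is bounded, so $t-s$ stays away from zero, and a limit point of the minimizers satisfies \eqref{no}.

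Therefore, for such $(t,y)$ with $t\le t_0$, there is $s<t$ with
\[
U(t,y)\ge g(s)+d(s,b;t,y)\ge g(t)+\sigma_i^2(t-s)+\frac{(y-b)^2}{4(t-s)}\ge g(t)+\sigma_i|y-b| .
\]
Item (ii) of Definition \ref{d2} gives $A_i-c\ge A_i$, a contradiction. Hence $U=V$.

\section{Appendix}

\begin{proposition}\label{gs}
In the setting of Theorem \ref{t4}, fix $b\in b_i+\bb Z$ and place the cluster $\xi^{N,i}$ near $Nb$. There are $\frac12$-Lipschitz functions $\omega_N$ on $\bb Z$ such that, for the conductances $\xi^{N,i}$,
\[
F_x(\omega_N)=\frac{\Lambda_{N,i}}{2\lambda_N}\quad\text{for all }x,\qquad\text{and}\qquad N^{-1}\omega_N(\lfloor Ny\rfloor)\to\sigma_i|y-b|
\]
locally uniformly.
\end{proposition}

\begin{proof}
We drop the indices from $\xi$, $\lambda$ and $\Lambda$, and write $\Lambda_*=2\cosh\lambda-2$. If $\xi\equiv1$, then $\Lambda=\Lambda_*$, and we take $\psi=1$ and $\kappa=0$.

Otherwise, test \eqref{ground} with a function that equals $1$ on the cluster and decreases linearly to $0$ over a long distance. This gives $0<\Lambda<\Lambda_*$. The operator $-\bb A_0$ is self-adjoint on $\ell^2(\bb Z,1/\xi)$ and is a finite rank perturbation of $-\Delta+\Lambda_*$. So $\Lambda$ is an eigenvalue, and it has a positive eigenfunction $\psi$. On each side of the cluster, $\psi$ is a multiple of $e^{-\kappa|x-Nb|}$, where
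\begin{equation}\label{kappa}
2\cosh\kappa=2\cosh\lambda-\Lambda,\qquad 0\le\kappa<\lambda .
\end{equation}
Moreover $(\Lambda_*-\Delta)\psi=\Lambda\psi/\xi\ge0$. Thus $\psi$ is the convolution of $e^{-\lambda|x|}$ with a nonnegative function, and $\log\psi$ is $\lambda$-Lipschitz.

In both cases let $\omega_N=-\frac1{2\lambda}\log\{\psi/\psi(\lfloor Nb\rfloor)\}$. It is $\frac12$-Lipschitz, and $F_x(\omega_N)=\Lambda/(2\lambda)$ by \eqref{scheme}. By \eqref{kappa}, $\kappa/(2\lambda)\to\sigma_i$. Since the cluster has width $o(N)$, the convergence follows.
\end{proof}

\begin{proposition}\label{single}
Suppose that the $i$-th cluster is one bond of conductance $r_N\le1$, with $\lambda_N\to0$ and $r_N/\lambda_N\to\alpha\in[0,\infty]$. Then $\Lambda_{N,i}/(4\lambda_N^2)\to A(\alpha)$, where $A(\infty)=\frac14$.
\end{proposition}

\begin{proof}
Put the bond at the origin, so that $\psi(x)=e^{-\kappa|x|}$. The eigenvalue equation at the origin is $r(2\cosh\lambda-2e^{-\kappa})=\Lambda$. By \eqref{kappa}, it can be written as
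\[
(1-r)\,\Lambda=2r\sinh\kappa .
\]
Let $(A,\sigma)$ be a limit point of $\big(\Lambda/(4\lambda^2),\kappa/(2\lambda)\big)$. By \eqref{kappa}, $A=\frac14-\sigma^2$. Divide the last display by $4\lambda^2$. If $\alpha=\infty$, we get $\sigma=0$. If $\alpha<\infty$, we get $A=\alpha\sigma$. Then $\sigma=\frac12(\sqrt{1+\alpha^2}-\alpha)$, which gives \eqref{cap}.
\end{proof}

\end{document}
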